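# Adaptive Confidence Bands for Kernel Gradient Flow and Wide Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simultaneous confidence band for kernel gradient flow whose stopping time is chosen from the data. Under Gaussian noise, for every bounded kernel, design and sample size, the band covers each regression function whose bias contracts along the flow. Its width is at most a constant times the error of the best stopping time in hindsight, and the constant does not depend on the kernel, the domain or the sample size. Some restriction on the regression function is unavoidable. For random designs and unknown noise we prove an asymptotic version that assumes neither an eigenvalue decay rate nor bounded eigenfunctions. We also prove a minimax lower bound, which matches under a mild growth condition. A second stopping rule adapts to unknown smoothness in the supremum norm. As a consequence, a wide two-layer ReLU network trained by gradient flow on the sphere adaptively attains the rate $(\log n/n)^{\rho/(2\rho+d)}$ over Hölder classes of arbitrarily low or high smoothness $\rho$, and gives honest bands of that width for self-similar functions.

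## 1 Introduction

Kernel gradient flow fits a regression function by running gradient flow on the squared loss in a reproducing kernel Hilbert space (RKHS) and stopping early. It also describes the training of wide neural networks (Jacot et al., 2018). Its mean squared error is well understood. Much less is known about its error at the worst input, or about how to turn a training run into a confidence band.

Cheng, Chen and Lin (2026) studied these questions under three hypotheses: the eigenvalues satisfy $\lambda_i\asymp i^{-\beta}$, the embedding index is $\alpha_0=1/\beta$, and the regression function has a known source exponent $s>\alpha_0$. They obtained the supremum-norm rate $n^{-(s\beta-1)/(2s\beta)+\epsilon}$ and a bootstrap band of that width. They left three problems open: whether $\alpha_0=1/\beta$ can fail, whether the inference extends to neural networks, and whether the stopping time can be chosen from the data. The last is the main obstacle in practice, since $s$ is unknown and a band that stops too early does not cover.

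This paper addresses all three problems, the second for networks in the kernel regime. Its contributions are the following.

**(I) A data-driven band for every kernel.** Theorem 6 is a finite-sample result with no assumption on the spectrum or the domain. If the bias contracts along the flow, the band covers and its width is within a constant factor of an oracle's, with no logarithmic loss. Theorem 7 extends this to random designs and unknown noise, and Theorem 10 gives a version with asymptotically exact coverage.

**(II) Minimax rates without the embedding condition.** We express the minimax supremum-norm rate, and the optimal band width, through a Gaussian width of the kernel (Theorem 3 and Corollary 8). On source balls the exponent is $(s-\alpha_0)/(2s)$ for every Hölder kernel, and a data-driven rule attains it (Corollary 2). The identity $\alpha_0=1/\beta$ can fail (Remark 4).

**(III) Neural networks.** The results transfer to two-layer ReLU networks of polynomial width. On the sphere they give Stone's (1982) rate for every Hölder smoothness, including the range $\rho\le d/2$ that a source condition $s>\alpha_0$ cannot reach (Theorem 11).

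### 1.1 Related works

Supremum-norm bounds for kernel ridge regression with known smoothness appear in Yang et al. (2017), Fischer and Steinwart (2020) and Peng (2026), in some cases with the sharp logarithm. Singh and Vijaykumar (2023) give bootstrap confidence sets for general kernels, without adaptation. Data-driven regularization has been analysed in the $L^2$ and RKHS norms (Raskutti et al., 2014; Blanchard et al., 2019; Celisse and Wahl, 2021), also for networks (Nguyen and Mücke, 2026). For general series estimators, the design adds an error that is hard to control for rough functions (Belloni et al., 2015); Chen and Christensen (2015) handle it for local bases. Lemma 16 handles it for gradient flow under an $L^1$ bound alone.

Bands cannot be both honest and adaptive over full smoothness classes (Low, 1997). For smoothing kernels and wavelets, they can under self-similarity (Giné and Nickl, 2010; Bull, 2012; Chernozhukov et al., 2014; Armstrong, 2021). Our contraction condition is a supremum-norm form of the polished tail condition of Szabó et al. (2015); see also Belitser (2017). The rule in Section 3 is Lepski's (1990). The rule in Section 4 is a penalized form of the quasi-optimality criterion (see Bauer and Reiß, 2008).

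Imaizumi (2023) and Peng (2026) obtain supremum-norm guarantees for ReLU networks by modifying the loss or the architecture. We use plain gradient flow. Our comparison of the network with its kernel follows the standard argument of Du et al. (2019) and Lai et al. (2023).

## 2 Background

### 2.1 The regression problem

Let $\mathcal X$ be a compact subset of a Euclidean space and $\mu$ a probability measure with support $\mathcal X$. We observe $n$ independent pairs with $x_i\sim\mu$ and $y_i=f^*(x_i)+\varepsilon_i$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

**Assumption 1 (Noise).** $\mathrm E[\varepsilon|x]=0$, $\mathrm E[\varepsilon^2|x]=\sigma^2>0$, and $\mathrm E[|\varepsilon|^m|x]\le\frac12m!\,\sigma^2L^{m-2}$ for $m\ge3$.

### 2.2 Reproducing kernel Hilbert space

**Assumption 2 (Kernel).** The kernel $k$ is positive semidefinite and Hölder continuous, and $\sup_xk(x,x)=1$.

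Let $\mathcal H$ be the RKHS and $k_x=k(x,\cdot)$. Then $\|k_x-k_{x'}\|_{\mathcal H}\le C|x-x'|^h$ for some $h>0$. The operator $Tf=\int f(x)k_x\,d\mu(x)$ has positive eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\cdots$, with eigenfunctions $e_i$ orthonormal in $L^2(\mu)$. The space $[\mathcal H]^s$ consists of the functions $\sum_ia_i\lambda_i^{s/2}e_i$ with norm $|a|_{\ell^2}$.

With $\xi_i$ independent standard normal, define
$$N(t)=\sup_x\sum_i\frac{\lambda_i\,e_i(x)^2}{\lambda_i+1/t}=\sup\big\{\|g\|^2:\ \|g\|_2^2+\|g\|_{\mathcal H}^2/t\le1\big\},$$
$$V(t)=\mathrm E\Big\|\sum_{\lambda_i\ge1/t}\xi_ie_i\Big\|,\qquad \widetilde V(t)=\mathrm E\Big\|\sum_i\Big(\frac{\lambda_i}{\lambda_i+1/t}\Big)^{1/2}\xi_ie_i\Big\|.$$
For $t\ge1$ we have $\frac12\le N(t)\le t$. Put $\alpha_0=\limsup_{t\to\infty}\log N(t)/\log t$. A dyadic decomposition of the spectrum shows that $\alpha_0$ is the embedding index, $\inf\{\alpha>0:\sup_x\sum_i\lambda_i^\alpha e_i(x)^2<\infty\}$.

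Some results use one of three further properties. The kernel is:

- *regular* if $\widetilde V(t)\lesssim V(t)$ for large $t$. By Lemma 14 this holds if $V(ut)\lesssim u^\gamma V(t)$ for $u\ge1$ and some $\gamma<1/2$.
- *homogeneous* with index $\alpha\in(0,1)$ if $\lambda_i\asymp i^{-1/\alpha}$ and $N(t)\lesssim t^\alpha$. Sobolev kernels with design densities bounded above and below are examples. By Lemma 14, $V(t)\asymp\widetilde V(t)\asymp\sqrt{t^\alpha\log t}$, so such kernels are regular.
- *stable* if $p_u(x,y)=\sum_i\lambda_ie^{-u\lambda_i}e_i(x)e_i(y)$ satisfies $\sup_x\int|p_u(x,y)|\,d\mu(y)\lesssim(1+u)^{-1}$ for $u\ge0$.

### 2.3 Kernel gradient flow estimators

The estimator solves $\partial_t\hat f_t=-\frac1n\sum_i(\hat f_t(x_i)-y_i)k_{x_i}$ with $\hat f_0=0$. With $T_Xf=\frac1n\sum_if(x_i)k_{x_i}$ and $\varphi_t(z)=(1-e^{-tz})/z$, it is
$$\hat f_t=S_ty:=\varphi_t(T_X)\,\frac1n\sum_iy_ik_{x_i}.$$
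The population flow of a function $f$ is $f_t=\varphi_t(T)Tf$, and its bias is $B_f(t)=\|f-f_t\|$. We write $B=B_{f^*}$ and $\bar B(t)=\sup_{t'\ge t}B(t')$. Define
$$\Lambda^r(R)=\{f\text{ continuous}:\ B_f(t)\le R(1+t)^{-r}\text{ for all }t\ge0\}.$$
For the kernel of Section 5, these are the classical Hölder balls.

**Assumption 3 (Smoothness).** The function $f^*$ is continuous, and one of the following holds:

(a) $\|f^*-f^*_t\|_2\le R(1+t)^{-s/2}$ for all $t\ge0$ and some $s>\alpha_0$;

(b) the kernel is stable and $f^*\in\Lambda^r(R)$ for some $r>0$.

Case (a) contains the balls of $[\mathcal H]^s$ for $s>\alpha_0$, and the sets $\Lambda^r(R)$ for $2r>\alpha_0$. Our procedures do not use $s$, $r$ or $R$.

Fix $0<\theta<1/\alpha_0$; any $\theta<1$ is always allowed. The candidate stopping times are
$$\mathcal T=\{2^j:\ \log n\le2^j\le n^\theta\}.$$
Asymptotic statements are uniform over $f^*$ satisfying Assumption 3 with fixed constants. "With high probability" means with probability tending to one.

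## 3 Adaptive Convergence Rate of the Supremum-Norm Error

We measure the noise by training on random labels. Let $g\sim N(0,I_n)$, and let $Q_p(t)$ be the $(1-p)$-quantile of $\|S_tg\|$ given the design. Put
$$\widehat N(t)=\sup_x\langle k_x,(T_X+1/t)^{-1}k_x\rangle_{\mathcal H},\qquad\hat\sigma^2=\frac1n\sum_i\big(y_i-\hat f_{\sqrt n}(x_i)\big)^2,$$
$$\hat w_p(t)=\hat\sigma\Big(Q_p(t)+\sqrt{\widehat N(t)/n}\Big).$$
All of these are computable from the kernel and the data. With $p=(\log n)^{-2}$, define
$$\tilde t=\min\big\{t\in\mathcal T:\ \|\hat f_{t'}-\hat f_t\|\le8\hat w_p(t')\text{ for all }t'\in\mathcal T\text{ with }t'\ge t\big\}.$$

**Theorem 1 (Oracle inequality).** Suppose Assumptions 1–3 hold.

(I) For deterministic $t\in\mathcal T$, $\ \|\hat f_t-f^*\|\le B(t)+O_P(\widetilde V(t)/\sqrt n)$.

(II) For a universal constant $C$, with high probability,
$$\|\hat f_{\tilde t}-f^*\|\le C\min_{t\in\mathcal T}\Big\{\bar B(t)+\frac{\sigma}{\sqrt n}\Big(\widetilde V(t)+\sqrt{N(t)\log\log n}\Big)\Big\}.$$

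**Corollary 2 (Adaptive rates).** Suppose also that $N(t)\lesssim t^\alpha$, which holds for every $\alpha>\alpha_0$. With high probability:

(I) if $\|f^*\|_{[\mathcal H]^s}\le R$, $s>\alpha$ and $\theta\ge1/s$, then $\|\hat f_{\tilde t}-f^*\|\lesssim(\log n/n)^{(s-\alpha)/(2s)}$;

(II) if $f^*\in\Lambda^r(R)$ and $\theta\ge1/(2r+\alpha)$, then $\|\hat f_{\tilde t}-f^*\|\lesssim(\log n/n)^{r/(2r+\alpha)}$.

For the lower bounds, define
$$t_n=\inf\{t:\ V(t)/\sqrt n\ge(1+t)^{-r}\},\qquad\psi_n(r)=(1+t_n)^{-r}=\inf_t\max\Big\{(1+t)^{-r},\frac{V(t)}{\sqrt n}\Big\}.$$
For a homogeneous kernel, $\psi_n(r)\asymp(\log n/n)^{r/(2r+\alpha)}$. For large $n$, the condition $t_n\le n^\theta$ holds if $\theta>1/(2r)$, and for a homogeneous kernel if $\theta\ge1/(2r+\alpha)$.

**Theorem 3 (Minimax lower bounds).** Suppose Assumption 2 holds, the noise is $N(0,\sigma^2)$, and $R>0$.

(I) Let $f_0$ be continuous and $t_n\le n^\theta$. For large $n$, every estimator has error at least $c\,\psi_n(r)$ with probability at least $0.85$ at some $f^*\in f_0+\Lambda^r(R)$.

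(II) Let $\lambda_i\gtrsim i^{-\beta}$ and $s\beta>1$. For large $n$, every estimator has error at least $c(\log n/n)^{(s\beta-1)/(2s\beta)}$ with probability at least $1/2$ at some $f^*$ with $\|f^*\|_{[\mathcal H]^s}\le R$.

(III) Let $s>\alpha_0$. There are $n_j\to\infty$ and functions $g_j$ with
$$\|g_j\|_{[\mathcal H]^s}\le R,\qquad\|g_j\|\ge n_j^{-(s-\alpha_0)/(2s)-o(1)},$$
such that the laws of $n_j$ observations under $f^*=g_j$ and $f^*=0$ have total variation distance tending to zero.

For regular kernels, Theorems 1(I) and 3(I) show that $\psi_n(r)$ is the minimax rate over $\Lambda^r(R)$, whenever that set satisfies Assumption 3 and $t_n\le n^\theta$. Part (III) shows that the exponent in Corollary 2(I) cannot be improved for any kernel. For homogeneous kernels, parts (I) and (II) show that the logarithms in Corollary 2 are exact.

**Remark 4 (The embedding index can exceed $1/\beta$).** Take $k(x,x')=\min(x,x')$ on $[0,1]$ and a design density proportional to $(1-x)^a$, with $a>0$. Comparison with Lebesgue measure on $[0,1]$ and on $[0,\frac12]$ gives $\lambda_i\asymp i^{-2}$. The function $g(x)=(1-(1-x)/\ell)_+$ with $\ell=t^{-1/(2+a)}$ shows that $N(t)\gtrsim t^{(1+a)/(2+a)}$. Hence $\alpha_0>1/2=1/\beta$. By Theorem 3(III), no method attains the exponent $(s\beta-1)/(2s\beta)$ here.

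## 4 Inference for Kernel Gradient Flow

A band with coverage $1-\delta>1/2$ over a ball of $[\mathcal H]^s$ cannot adapt. By Theorem 3(III), when $f^*=0$ it contains both $0$ and $g_j$ with probability at least $1-2\delta-o(1)$. It therefore has the worst-case width even at the zero function, and some regression functions must be excluded.

### 4.1 Crucial quantities

Fix $K>1$ and a nondecreasing noise calibration $\hat w$. For $t\in\mathcal T$, put
$$U(t)=\|\hat f_{Kt}-\hat f_t\|+20\,\hat w(Kt).$$
The first term is the change in the fit when training is made $K$ times longer.

**Definition 5 (Adaptive band).** Let $\hat t$ minimize $U$ over $\mathcal T$, and put $H=2U(\hat t)$. The band is
$$\mathrm{CB}=\{(x,y):\ |y-\hat f_{K\hat t}(x)|\le H\}.$$

### 4.2 Simultaneous confidence band

Our first result uses none of Assumptions 1–3.

**Theorem 6 (Finite-sample guarantee).** Let $\mathcal X$ be any set, $k$ any bounded positive semidefinite kernel, and $f^*$ any bounded function. Let $x_1,\dots,x_n$ be fixed points with a nonzero kernel matrix, and let the noise be independent $N(0,\sigma^2)$. Let $\mathcal T\subset(0,\infty)$ be any finite set and $\delta\in(0,1)$.

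Take $\hat w=w=\sigma Q_{\delta/2}$. Put $b(t)=\|\mathrm E\hat f_t-f^*\|$, and let $\mathcal R^*$ be the minimum over $t\in\mathcal T$ of the $(1-\delta/2)$-quantile of $\|\hat f_t-f^*\|$. Suppose that
$$b(Kt)\le\tfrac12b(t)+w(Kt)\qquad\text{for all }t\in\mathcal T.\tag{1}$$
Then, with probability at least $1-\delta$,
$$f^*\in\mathrm{CB}\qquad\text{and}\qquad H\le70K\,\mathcal R^*.$$

The benchmark $\mathcal R^*$ is the half-width that an oracle knowing $f^*$ would need at its best stopping time. Since $k$ is arbitrary, the theorem also applies to a kernel learned from independent data.

For random designs, let $K$ be a power of two with $2\le K\le\log n$. We say that $f^*$ has a *polished tail* if
$$B(ut)\le\tfrac12B(t)\qquad\text{for all powers of two }u\ge K\text{ and }t\ge\log n.\tag{2}$$

**Theorem 7 (Random design and unknown noise).** Suppose Assumptions 1–3 hold, and take $\hat w=\hat w_{\delta/2}$. With probability at least $1-\delta-o(1)$, uniformly in $\delta$ and $K$, both of the following hold.

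(I) For a universal constant $C$,
$$H\le C\min_{t\in\mathcal T}\Big\{B(t)+B(Kt)+K\sigma\sqrt{\log(4/\delta)}\,\frac{\widetilde V(t)}{\sqrt n}\Big\}.$$

(II) If $f^*$ satisfies (2), then $f^*\in\mathrm{CB}$.

Condition (2) holds on the self-similar class
$$\mathcal S^r(R_1,R_2)=\{f\in\Lambda^r(R_2):\ B_f(t)\ge R_1(1+t)^{-r}\text{ for all }t\ge0\}$$
as soon as $K\ge2(2R_2/R_1)^{1/r}$. Letting $K$ grow slowly with $n$ removes the need to know these constants, at the price of a factor $K$ in the width.

**Corollary 8 (Optimal width).** Suppose Assumptions 1 and 2 hold, and either $2r>\alpha_0$ or the kernel is stable. Let $t_n\le n^\theta$ for all large $n$, and fix $K$ as above. Uniformly over $\mathcal S^r(R_1,R_2)$, with probability at least $1-\delta-o(1)$, the band covers and
$$H\lesssim\psi_n(r).$$
This holds for all large $n$ if the kernel is regular. It holds along an infinite sequence of $n$ for every kernel with $\alpha_0<1$.

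Conversely, let the noise be Gaussian and $\mathcal S^r(2R_1,R_2/2)$ nonempty. For large $n$, any band with coverage $1-\delta$ over $\mathcal S^r(R_1,R_2)$ has maximal half-width at least $c\,\psi_n(r)$, with probability at least $0.85-\delta$, at some member of the class.

Condition (2) is typical in the following sense.

**Proposition 9 (Gaussian draws).** Let the kernel be homogeneous with index $\alpha$, let $r>\alpha/2$, and let $f^*=\sum_i\lambda_i^{r+\alpha/2}\xi_ie_i$. Almost surely, $f^*$ satisfies Assumption 3(a), and $B(t)\asymp t^{-r}\sqrt{\log t}$ for large dyadic $t$ with deterministic constants. Hence (2) holds for a deterministic $K$ and all large $n$.

For these functions and $\theta\ge1/(2r+\alpha)$, our half-width is $O(n^{-r/(2r+\alpha)}\sqrt{\log n})$. They lie in $[\mathcal H]^s$ only for $s<2r$. A band tuned to the true source exponent therefore shrinks no faster than $n^{-(2r-\alpha)/(4r)}$, which is polynomially slower.

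The band of Definition 5 is conservative. Exact coverage is available at the cost of a factor $n^\eta$. Suppose we have two independent samples of size $n$. On the first, compute $H$ using $\hat w=\hat w_p$ with $p=(\log n)^{-2}$, and set
$$\hat\tau=\min\{t\in\mathcal T:\ \hat w(t)\ge n^\eta H\},$$
with $\hat\tau=\max\mathcal T$ if this set is empty. On the second, form the band $\hat f_{\hat\tau}\pm\hat\sigma Q_\delta(\hat\tau)$.

**Theorem 10 (Exact coverage).** Suppose Assumptions 1–3 and (2) hold, and $f^*\in\Lambda^r(R)$. Let $N(t)=t^{\alpha+o(1)}$ with $0<\alpha<1$, and let $\theta>1/(2r+\alpha)$. For every sufficiently small fixed $\eta>0$, the coverage probability of this band tends to $1-\delta$. Its half-width is at most $n^{\eta+o(1)}H$ with high probability.

The hypothesis on $N$ holds with $\alpha=1/\beta$ whenever $\lambda_i\asymp i^{-\beta}$ and $\alpha_0=1/\beta<1$.

### 4.3 Sketch of proof

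There are three steps.

1. At each time $t\le\tau$, the noise in the flow is a convex combination of partial sums of one Gaussian series. Lévy's inequality therefore controls the whole trajectory at the cost of a factor $2$ in probability. This is why no logarithm is lost (Appendix A).
2. Condition (1) bounds the remaining bias by the observable increment in $U$ (Appendix A).
3. For random designs, we compare the conditional bias with $B$. For rough functions this uses an expansion in the sampling error, whose moments are bounded through spanning trees (Appendix B).

## 5 Application to Neural Networks

Let $\mathcal X\subset\mathbb S^d$ and consider the network
$$F(x)=\frac1{\sqrt{2m}}\sum_{j=1}^{2m}a_j(w_j\cdot x+b_j)_+,$$
where $a_j=1$ for $j\le m$ and $a_j=-1$ otherwise. Initialize with $b_j=0$ and $w_j=w_{j+m}\sim N(0,I)$, independently for $j\le m$. Train all $(w_j,b_j)$ by gradient flow on $\frac1{2n}\sum_i(F(x_i)-y_i)^2$. At a kink, the derivative of the ReLU may be any number in $[0,1]$. Let $F_t$ be the network at time $t$.

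The tangent kernel is
$$k(x,x')=(1+x\cdot x')\,\frac{\pi-\arccos(x\cdot x')}{2\pi},$$
and it satisfies Assumption 2. We compute all calibrations from this kernel.

Let $E_\ell(f)$ be the supremum-norm distance from $f$ to the polynomials of degree at most $\ell$. The Hölder–Zygmund ball on $\mathbb S^d$ is
$$C^\rho(R)=\{f:\ \|f\|\le R,\ E_\ell(f)\le R(1+\ell)^{-\rho}\text{ for all }\ell\}.$$

**Theorem 11 (Neural networks).** Let $m\ge n^{6\theta+3}$.

(I) For any design $\mu$, Theorems 1, 7 and 10 remain true with $F_t$ in place of $\hat f_t$.

(II) Let $\mu$ be uniform on $\mathbb S^d$ and suppose Assumption 1 holds. Fix any $\rho_0>0$ and take $\theta=(d+1)/(2\rho_0+d)$. For every $\rho\ge\rho_0$, uniformly over $f^*\in C^\rho(R)$, with high probability,
$$\|F_{\tilde t}-f^*\|\lesssim(\log n/n)^{\rho/(2\rho+d)}.$$
Suppose also that $E_\ell(f^*)\ge R'(1+\ell)^{-\rho}$ for all $\ell$, and that $K$ is a sufficiently large constant depending on $d$, $\rho$ and $R/R'$. Then, with probability at least $1-\delta-o(1)$, the band $F_{K\hat t}\pm H$ covers $f^*$ and $H\lesssim(\log n/n)^{\rho/(2\rho+d)}$. This rate is minimax over $C^\rho(R)$.

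## 6 Discussion and Conclusion

Kernel gradient flow can choose its own stopping time and report a band of oracle width, whatever the kernel. Several limitations remain.

1. The constants in Definition 5 were chosen to keep the proofs short, and we report no experiments. Sharp constants and bands of variable width are open.
2. For kernels that are not regular, we match the lower bound only along a subsequence. For regular kernels that are not homogeneous, Theorem 1(II) may lose a factor $\sqrt{\log\log n}$.
3. We treat continuous time, and networks wide enough to stay in the kernel regime. Networks that learn their features require new ideas.

## Appendix A. Proof of Theorem 6

Throughout the appendices we use the inequalities of Anderson, Lévy, Dudley, Sudakov, Bernstein and Fano, Gaussian concentration, and the VC inequality in their standard forms (see Giné and Nickl, 2016).

**Lemma 12.** Let $G=\sum_l\xi_lh_l$ be a finite sum of bounded functions, and let $G_c=\sum_lc_l\xi_lh_l$.

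(i) If $|c_l|\le1$ and $f$ is bounded, then $\mathbb P(\|f+G\|\le u)\le\mathbb P(\|G_c\|\le u)$.

(ii) $\mathbb P(\sup_c\|G_c\|>u)\le2\,\mathbb P(\|G\|>u)$, where $c$ ranges over the nonincreasing sequences in $[0,1]$. The same holds for nondecreasing sequences.

(iii) If $G\ne0$, then $\mathbb P(\|G\|\le\mathrm E\|G\|/100)\le0.05$.

*Proof.* Part (i) is Anderson's inequality. For (ii), summation by parts writes $G_c$ as a convex combination of $0$ and the partial sums of $G$. Lévy's inequality bounds the largest partial sum. Reversing the order handles nondecreasing sequences.

For (iii), let $\varsigma^2=\sup_x\operatorname{Var}G(x)$. If $\varsigma\ge\mathrm E\|G\|/5$, a single coordinate gives the bound $0.04$. Otherwise Gaussian concentration gives $e^{-12}$. ∎

Let $\nu_1\ge\nu_2\ge\cdots$ be the positive eigenvalues of the matrix $(k(x_i,x_j)/n)$, with orthonormal eigenvectors $u_l$. Put $h_l=(n\nu_l)^{-1}\sum_iu_{l,i}k_{x_i}$. Then
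$$S_tg=\sum_l(1-e^{-t\nu_l})\langle u_l,g\rangle h_l.$$
Lemma 12(i) gives
$$Q_p(t)\le Q_p(ut)\le uQ_p(t)\qquad(u\ge1).\tag{3}$$

For $t\le\tau$, the ratio $(1-e^{-t\nu})/(1-e^{-\tau\nu})$ lies in $[0,1]$. It is nondecreasing in $\nu$, because $z/(e^z-1)$ is decreasing. Lemma 12(ii) therefore gives
$$\mathbb P\Big(\sup_{t\le\tau}\|S_tg\|>Q_{\delta/2}(\tau)\Big)\le\delta.\tag{4}$$

The next lemma is deterministic.

**Lemma 13.** Let $w$ be positive and nondecreasing, and let $0.9w\le\hat w\le1.1w$. Given functions $m_t$, put
$$J(t)=\|m_{Kt}-m_t\|,\qquad u_*=\min_{t\in\mathcal T}\{J(t)+20w(Kt)\},\qquad\tau=\max\{t\in\mathcal T:20w(Kt)\le2u_*\}.$$
Suppose $\|\hat f_t-m_t\|\le1.2\,w(K\tau)$ for all $t\in\mathcal T\cup K\mathcal T$ with $t\le K\tau$. Then $H\le3u_*$. If moreover (1) holds with $b(t)=\|m_t-f^*\|$, then $b(K\hat t)\le H$ and $f^*\in\mathrm{CB}$.

*Proof.* Put $z=1.2\,w(K\tau)\le0.12u_*$. For $t\le\tau$,
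$$0.9\{J(t)+20w(Kt)\}-2z\le U(t)\le1.1\{J(t)+20w(Kt)\}+2z.$$
The minimizer that defines $u_*$ is at most $\tau$, so $U(\hat t)\le1.34u_*$. For $t>\tau$ we have $U(t)\ge18w(Kt)>1.8u_*$. Hence $\hat t\le\tau$, and so $U(\hat t)\ge0.66u_*$.

Since $b(t)\le b(Kt)+J(t)$, condition (1) implies $b(Kt)\le J(t)+2w(Kt)$. Thus $b(K\hat t)\le U(\hat t)+2z$, and
$$\|\hat f_{K\hat t}-f^*\|\le b(K\hat t)+z\le U(\hat t)+0.36u_*\le2U(\hat t).\qquad∎$$

*Proof of Theorem 6.* Take $m_t=\mathrm E\hat f_t$. Then $\tau$ is deterministic, and by (4) the hypothesis of Lemma 13 holds with probability at least $1-\delta$.

It remains to bound $u_*$. Let $t$ attain $\mathcal R^*$. Lemma 12(i) gives $w(t)\le\mathcal R^*$. By symmetry of the noise, $\|\hat f_t-f^*\|\ge b(t)$ with probability at least $1/2$, so $b(t)\le\mathcal R^*$. By (1) and (3),
$$u_*\le b(t)+b(Kt)+20w(Kt)\le1.5\,b(t)+21Kw(t)\le22.5K\mathcal R^*.\qquad∎$$

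## Appendix B. Estimates for Random Designs

### B.1 Population quantities

**Lemma 14.** (i) For $t\ge1$,
$$\sqrt{N(t)}\lesssim\widetilde V(t)\lesssim\sqrt{N(t)\log(et)},\qquad V(t)\lesssim\widetilde V(t)\lesssim\sum_{j\ge0}2^{-j/2}V(2^jt).$$

(ii) Let $I$ be a set of $m\ge4$ indices. The span of $\{e_i:i\in I\}$ contains $\lceil m/2\rceil$ orthonormal functions at mutual supremum distance at least $\sqrt{m/2}$. Moreover, $\mathrm E\|\sum_{i\in I}\xi_ie_i\|\gtrsim\sqrt{m\log m}$.

(iii) Under Assumption 3(a), if $N(t)\lesssim t^\alpha$ with $\alpha<s$, then $B(t)\lesssim(1+t)^{-(s-\alpha)/2}$.

*Proof.* (i) The process that defines $\widetilde V(t)$ has maximal variance $N(t)$. Its increments have standard deviation at most $C\sqrt t\,|x-x'|^h$. A single coordinate and Dudley's bound give the first pair of inequalities. For the second pair, split the spectrum into dyadic blocks and use Anderson's inequality.

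(ii) This is the argument of Dvoretzky and Rogers (1950). Let $\Phi=(e_i)_{i\in I}$. For every orthogonal projection $P$ of $\mathbb R^m$, we have $\int|P\Phi|^2d\mu=\operatorname{rank}P$. We can therefore choose $z_1,\dots,z_{\lceil m/2\rceil}$ successively, so that the component of $\Phi(z_l)$ orthogonal to the earlier $\Phi(z_{l'})$ has length at least $\sqrt{m/2}$.

Let $v_l$ be the direction of this component and $h_l=\langle v_l,\Phi\rangle$. The $h_l$ are orthonormal, $h_l(z_l)\ge\sqrt{m/2}$, and $h_l(z_{l'})=0$ for $l'<l$. Hence both the functions $h_l$ and the vectors $\Phi(z_l)$ are $\sqrt{m/2}$-separated. Sudakov's inequality gives the last claim.

(iii) The projection of $f^*$ on the block $2^{-j}\le\lambda_i<2^{1-j}$ has $L^2$ norm at most $e^2\|f^*-f^*_{2^j}\|_2\lesssim2^{-js/2}$. On this block, $\|g\|\le\sqrt{2N(2^j)}\,\|g\|_2$. So the block expansion converges uniformly to $f^*$, and
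$$B(t)\lesssim\sum_{j\ge0}2^{-j(s-\alpha)/2}e^{-t2^{-j}}\lesssim(1+t)^{-(s-\alpha)/2}.\qquad∎$$

### B.2 The design event

Put $\bar t=n^\theta\log n$, $\Delta=T_X-T$ and $A_t=T+1/t$. Since $\theta\alpha_0<1$, for every sufficiently small $c>0$ we have $N(\bar t)\le n^{1-8c}$ when $n$ is large.

The rank-one operators $A_{\bar t}^{-1/2}(k_{x_i}\otimes k_{x_i})A_{\bar t}^{-1/2}$ have norm at most $N(\bar t)$ and mean $TA_{\bar t}^{-1}$. Bernstein's inequality for self-adjoint operators (Fischer and Steinwart, 2020, Theorem 27) shows that their average is within $C\sqrt{N(\bar t)\log n/n}$ of its mean with probability at least $1-1/n$. Hence the event
$$\Omega=\big\{\|A_{\bar t}^{-1/2}\Delta A_{\bar t}^{-1/2}\|_{\rm op}\le n^{-3c}\big\}$$
has high probability. On $\Omega$ the same bound holds for every $t\le\bar t$, so
$$\tfrac12A_t\preceq T_X+1/t\preceq2A_t,\qquad\tfrac12N(t)\le\widehat N(t)\le2N(t).\tag{5}$$

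Write $S_ty(x)=\langle W_{t,x},y\rangle$, so that $W_{t,x,i}=\frac1n\langle k_x,\varphi_t(T_X)k_{x_i}\rangle_{\mathcal H}$.

**Lemma 15.** On $\Omega$, for $1\le t\le\bar t$,
$$|W_{t,x}|^2\le\frac{4N(t)}n,\qquad\max_i|W_{t,x,i}|\le\frac{4N(t)}n,\qquad|W_{t,x}-W_{t,x'}|\lesssim\sqrt{t/n}\,|x-x'|^h,$$
$$\sqrt n\,Q_p(t)\le2\widetilde V(t)+2\sqrt{2N(t)\log(1/p)}.$$

*Proof.* The process $S_tg$ has covariance $\frac1n\langle k_x,\varphi_t(T_X)^2T_Xk_{x'}\rangle_{\mathcal H}$. Also $z\varphi_t(z)^2\le\varphi_t(z)\le\min\{t,2/(z+1/t)\}$. Together with (5), this gives the first three bounds. It also shows that the covariance is dominated by $4/n$ times that of the process defining $\widetilde V(t)$. Anderson's inequality and Gaussian concentration give the last bound. ∎

### B.3 Bias term

Let $m_t=S_t(f^*(x_i))_{i\le n}$ and $D_t=m_t-f_t^*$.

**Lemma 16.** Under Assumptions 2 and 3, there is $c_1>0$ such that
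$$\mathrm E\big[\mathbf 1_\Omega\|D_t\|\big]\lesssim t^{-c_1}\sqrt{N(t)/n}\qquad(1\le t\le\bar t).$$

*Proof.* Put $v_\tau=f^*-f^*_\tau$. Subtracting the two flow equations gives
$$\partial_tD_t=-T_XD_t+\Delta v_t=-TD_t+\Delta(v_t-D_t).\tag{6}$$
We use two elementary bounds. For $0\le u\le t$, $0\le z\le1$ and $0<a<1$,
$$(z+1/t)e^{-uz}\le\frac4{1+u},\qquad\int_0^t\frac{(1+\tau)^{-a}}{1+t-\tau}\,d\tau\lesssim(1+t)^{-a}\log(2+t).\tag{7}$$

*Case (a).* We may assume $s<2$. By (6), $D_t=\int_0^te^{-(t-\tau)T_X}\Delta v_\tau\,d\tau$. We have
$$\|A_t^{-1/2}k_x\|_{\mathcal H}^2\le N(t),\qquad\mathrm E\|A_t^{-1/2}\Delta v_\tau\|_{\mathcal H}^2\le N(t)\|v_\tau\|_2^2/n.$$
On $\Omega$, (5) and (7) give $\|A_t^{1/2}e^{-uT_X}A_t^{1/2}\|_{\rm op}\le8/(1+u)$. Hence
$$\mathrm E\big[\mathbf 1_\Omega\|D_t\|\big]\lesssim N(t)\,n^{-1/2}\,t^{-s/2}\log(2+t).$$
This suffices because $s>\alpha_0$.

*Case (b).* We may assume $r<1$. For a path $g=(g_\tau)$, define $(\mathcal Lg)_t=\int_0^te^{-(t-\tau)T}\Delta g_\tau\,d\tau$. By (6), $D=\mathcal Lv-\mathcal LD$. Iterating,
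$$D=\sum_{j=1}^M(-1)^{j-1}\mathcal L^jv+(-1)^M\mathcal L^MD.\tag{8}$$

*The remainder.* On $\Omega$, the map $\mathcal L$ has norm at most $4n^{-3c}\log(1+t)$ for the path norm $\sup_{\tau\le t}\|A_t^{1/2}g_\tau\|_{\mathcal H}$. Also $\|D_\tau\|_{\mathcal H}\le\int_0^\tau\|\Delta v_u\|_{\mathcal H}\,du\le2Rt$. For a sufficiently large constant $M$, the last term of (8) therefore has supremum norm at most $1/n$ on $\Omega$.

*The main terms.* Let $\nu=\frac1n\sum_i(\delta_{x_i}-\mu)$. Then $(\mathcal L^jv)_t(x)$ is the integral, over $u_1,\dots,u_j\ge0$ with $\tau=t-\sum_lu_l\ge0$, of
$$I=\int p_{u_1}(x,y_1)\,p_{u_2}(y_1,y_2)\cdots p_{u_j}(y_{j-1},y_j)\,v_\tau(y_j)\,\nu(dy_1)\cdots\nu(dy_j).$$
By (7), $|p_u|\le4N(t)/(1+u)$. We claim that, for every even $q$,
$$(\mathrm EI^q)^{1/q}\le C_{j,q}\Big(\frac{N(t)}n\Big)^{j/2}\|v_\tau\|\prod_l(1+u_l)^{-1}.\tag{9}$$

Expand the $E=jq$ copies of $\nu$ in $I^q$ over the sample indices. A term has mean zero if some index occurs exactly once. The other terms correspond to partitions of the $E$ variables into $P\le E/2$ blocks, and each partition arises from at most $n^P$ choices of indices.

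Now expand each factor $\delta_{x_i}-\mu$ into its two parts. Each resulting expectation is an integral over $P'\ge P$ independent variables with law $\mu$. The $E$ kernel factors form a connected multigraph on these variables and the root $x$.

Choose a spanning tree, which has $P'$ edges. Bound the other $E-P'$ factors by their supremum. Then integrate the tree from its leaves, using stability and the symmetry of $p_u$. Apart from $\|v_\tau\|^q\prod_l(1+u_l)^{-q}$, the result is at most $C(4N(t))^{E-P'}\le C'N(t)^{E-P}$.

The partition thus contributes at most $C'(N(t)/n)^{E-P}\le C'(N(t)/n)^{E/2}$. This proves (9).

By Minkowski's inequality and (7), the sum in (8), evaluated at $(t,x)$, has $L^q$ norm at most $C\sqrt{N(t)/n}\;t^{-r}\log^M(2+t)$.

*The supremum over $x$.* Take a net of $\mathcal X$ with mesh $t^{-2/h}$. It has $O(t^{C_0})$ points for some constant $C_0$. Choose $q\ge2C_0/r$, so that the maximum over the net costs a factor $O(t^{r/2})$. Since $\mathrm E\|D_t\|_{\mathcal H}\le\int_0^t\mathrm E\|\Delta v_\tau\|_{\mathcal H}\,d\tau\le Rt/\sqrt n$, passing from the net to $\mathcal X$ adds $O(t^{-1}n^{-1/2})$ in expectation. ∎

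Apply Markov's inequality and sum over dyadic $t\ge\log n$. With high probability,
$$\|D_t\|\le0.01\,\sigma\sqrt{\widehat N(t)/n}\qquad\text{for all dyadic }t\in[\log n,\bar t\,].\tag{10}$$

### B.4 Variance term

We use two results of Chernozhukov et al. (2022, Theorem 2.1 and Proposition 2.1), stated for rectangles in $\mathbb R^p$.

- Let $Z_i$ be independent centred vectors and $A\ge1$. Suppose that $\frac1n\sum_i\mathrm EZ_{ij}^2=1$, $\frac1n\sum_i\mathrm EZ_{ij}^4\le A^2$ and $\mathrm Ee^{|Z_{ij}|/A}\le2$. Then rectangle probabilities of $n^{-1/2}\sum_iZ_i$ and of the Gaussian vector with the same covariance differ by at most $C(A^2\log^5(2pn)/n)^{1/4}$.
- Take two centred Gaussian vectors, one with unit variances, whose covariances differ entrywise by at most $\gamma$. Their rectangle probabilities differ by at most $C\sqrt\gamma\log(2p)$.

**Lemma 17.** Let $\mathcal A$ be a set of dyadic times in $[1,\tau]$, where $\tau\le\bar t$. Let $u\ge n^{-c}\sqrt{N(\tau)/n}$ and $|\gamma|\le n^{-c}$. On $\Omega$, conditionally on the design,
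$$\Big|\mathbb P\Big(\max_{t\in\mathcal A}\|S_t\varepsilon\|\le(1+\gamma)u\Big)-\mathbb P\Big(\max_{t\in\mathcal A}\sigma\|S_tg\|\le u\Big)\Big|\lesssim n^{-c/3}.$$

*Proof.* By Lemma 15 there is a net of polynomial size that approximates each $W_{t,x}$ within $n^{-3}$. Both noise vectors have length at most $n$ with probability $1-O(1/n)$. Restricting to the net then changes each maximum by at most $n^{-2}\le n^{-c}u$.

Lemma 15 also gives $\max_i|W_{t,x,i}|\le4n^{-3c}u$. Discard the pairs $(t,x)$ with $\sigma|W_{t,x}|\le u/\log n$. By Bernstein's inequality, for either noise, all discarded coordinates are at most $u/2$ with probability $1-O(1/n)$.

Normalize each remaining coordinate to unit variance. The first cited result applies with $A=Cn^{1/2-3c}\log n$ and gives an error $O(n^{-c})$. The second shows that multiplying the threshold by $1+O(n^{-c})$ changes the Gaussian probability by $O(n^{-c/2}\log n)$. ∎

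**Lemma 18.** For some $c_2>0$, $|\hat\sigma/\sigma-1|\le n^{-c_2}$ with high probability.

*Proof.* Let $t=\sqrt n$ and let $\mathbb K$ be the kernel matrix. The residual vector is $e^{-t\mathbb K/n}y$. Put $f=f^*_{\sqrt t}$, so that $\|f\|_{\mathcal H}^2\le\sqrt t\,R^2$. The residual differs from $\varepsilon$ by the sum of three vectors:
$$(e^{-t\mathbb K/n}-I)\varepsilon,\qquad e^{-t\mathbb K/n}(f^*-f)(X),\qquad e^{-t\mathbb K/n}f(X).$$
Their expected mean squares are at most $\sigma^2t/n$, $\|f^*-f\|_2^2$ and $\|f\|_{\mathcal H}^2/t$ respectively. Each is polynomially small. Finally, $|\varepsilon|^2/n=\sigma^2+O_P(n^{-1/2})$. ∎

## Appendix C. Proofs of the Upper Bounds

Write $w_p=\sigma\hat w_p/\hat\sigma$. It depends only on the design and is nondecreasing. By (3), $w_p(ut)\le uw_p(t)$ for $u\ge1$. We work on the intersection of $\Omega$, (10) and the event of Lemma 18.

*Proof of Theorem 1.* By Lemma 17, $\|S_t\varepsilon\|\le w_p(t)$ with probability at least $1-p-O(n^{-c/3})$. With (10) and Lemma 15, this gives (I).

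For (II), take $p=(\log n)^{-2}$ and $W=2\hat w_p$. A union bound over $\mathcal T$ shows that, with high probability, $\|\hat f_t-f^*_t\|\le W(t)$ for all $t\in\mathcal T$.

Let $t_\circ$ be the first $t\in\mathcal T$ with $\bar B(t)\le W(t)$, or $\max\mathcal T$ if there is none. For $t'>t_\circ$ we have $\|\hat f_{t'}-\hat f_{t_\circ}\|\le4W(t')$, so $\tilde t\le t_\circ$. Hence
$$\|\hat f_{\tilde t}-f^*\|\le5W(t_\circ)+\bar B(t_\circ)\le12\min_{t\in\mathcal T}\max\{\bar B(t),W(t)\}.$$
The last step uses monotonicity and $W(t_\circ)\le2W(t_\circ/2)$. Lemma 15 completes the proof. ∎

*Proof of Corollary 2.* For (II), take a dyadic $t\asymp(n/\log n)^{1/(2r+\alpha)}$ in Theorem 1 and use Lemma 14(i). Part (I) follows from Lemma 14(iii) with $r=(s-\alpha)/2$. ∎

*Proof of Theorem 7.* Condition on the design and apply Lemma 13 with $w=w_{\delta/2}$ and the functions $m_t$ of Section B.3. The time $\tau$ is then fixed. By (4) and Lemma 17 with $u=w(K\tau)$, the hypothesis of Lemma 13 holds with probability at least $1-\delta-o(1)$.

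By (10), $J(t)\le B(t)+B(Kt)+w(Kt)$. Together with Lemma 15, this gives (I). Under (2), inequality (10) gives
$$b(Kt)\le\tfrac12B(t)+0.01\,w(Kt)\le\tfrac12b(t)+w(Kt).$$
This is (1), and (II) follows. ∎

*Proof of Corollary 8.* Suppose the kernel is regular. Take a dyadic $t\in[t_n/4,t_n/2)$. It lies in $\mathcal T$, because $t_n$ grows at least like a power of $n$. Then $\widetilde V(t)/\sqrt n\lesssim V(t)/\sqrt n\le(1+t)^{-r}\lesssim\psi_n(r)$, and Theorem 7 applies.

Suppose instead that $\alpha_0<1$, and fix $\gamma\in(\alpha_0/2,1/2)$. Then $V(t)t^{-\gamma}\to0$. So infinitely many dyadic $t$ satisfy $V(2^jt)\le2^{j\gamma}V(t)$ for all $j\ge0$. At these times $\widetilde V(t)\lesssim V(t)$, by Lemma 14(i). For $n=\lceil V(t)^2(1+t)^{2r}\rceil$ we have $\log n\le t\le t_n$ and $V(t)/\sqrt n\asymp(1+t)^{-r}\asymp\psi_n(r)$. Theorem 7 applies again.

For the converse, take $f_0\in\mathcal S^r(2R_1,R_2/2)$. Then $f_0+\Lambda^r(R_1)\subset\mathcal S^r(R_1,R_2)$. Apply Theorem 3(I) to the midpoint of the band. ∎

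*Proof of Theorem 10.* Consider the first sample. With high probability,
$$H\le n^{-r/(2r+\alpha)+o(1)},\qquad B(K\hat t)\le2H,\qquad\hat w(t)=t^{\alpha/2}n^{-1/2+o(1)}\ \text{ on }\mathcal T,$$
by Theorem 7, Lemmas 13–15 and (10). Since $\theta>1/(2r+\alpha)$, the set defining $\hat\tau$ is nonempty for small $\eta$.

We have $H\ge40\hat w(K\hat t)\gtrsim n^{-1/2}$. So $\hat\tau\ge K^2\hat t$, and $\hat\tau$ is at least a positive power of $n$. By minimality and (2),
$$n^\eta H\le\hat w(\hat\tau)\le2n^\eta H,\qquad B(\hat\tau)\le2H.$$

Now condition on the first sample and write $\tau=\hat\tau$. We claim that, on $\Omega$ for the second sample,
$$Q_\delta(\tau)=\tau^{\alpha/2}n^{-1/2+o(1)}.\tag{11}$$
The upper bound follows from Lemmas 14 and 15.

For the lower bound, fix $\zeta\in(0,1)$ and put $t'=\tau^{1-\zeta}$. Choose $f$ and $x$ with $\|f\|_2^2+\|f\|_{\mathcal H}^2/t'\le1$ and $f(x)=\sqrt{N(t')}$. By (5), $|f(X)|^2\le2n$, and
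$$|f(x)-\langle W_{\tau,x},f(X)\rangle|=|\langle e^{-\tau T_X}k_x,f\rangle_{\mathcal H}|\le\sqrt{2t'N(\tau)/\tau}.$$
The right side is $o(\sqrt{N(t')})$ because $\alpha<1$. Hence $Q_\delta(\tau)\gtrsim|W_{\tau,x}|\gtrsim\sqrt{N(t')/n}$. Since $\zeta$ is arbitrary, (11) follows.

By (11) and Lemma 16, $B(\tau)+\|D_\tau\|$ is smaller than $Q_\delta(\tau)$ by a power of $n$, with high probability. Lemma 18 and Lemma 17 with $u=\sigma Q_\delta(\tau)$ show that the coverage tends to $1-\delta$. The bound on the width also follows from (11). ∎

## Appendix D. Proofs of Theorem 3 and Proposition 9

*Proof of Theorem 3(I).* By translation we may take $f_0=0$. Let $G=\sum_{\lambda_i\ge1/t_n}\xi_ie_i$, and use the prior
$$f^*=aG,\qquad a=c_0\,\psi_n(r)/V(t_n)\le c_0/\sqrt n.$$

The coefficients $e^{-t(\lambda_i-1/t_n)}$ lie in $[0,1]$ and are nondecreasing in $i$. By Lemma 12(ii) and Markov's inequality, with probability at least $0.95$,
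$$B_{aG}(t)\le40c_0\,\psi_n(r)\,e^{-t/t_n}\le C_rc_0(1+t)^{-r}\qquad\text{for all }t\ge0.$$
For small $c_0$, the prior therefore gives mass at least $0.95$ to $\Lambda^r(R)$.

On $\Omega$, (5) shows that the empirical Gram matrix of these eigenfunctions is at most $4I$. The posterior of the coefficients is Gaussian. Its covariance is at least $(a^{-2}+4n/\sigma^2)^{-1}I\succeq a^2I/4$ when $c_0\le\sigma/2$.

By Anderson's inequality and Lemma 12(iii), any estimator has error at least $aV(t_n)/200=c_0\psi_n(r)/200$ with posterior probability at least $0.95$. Removing $\Omega^c$ and the prior mass outside $\Lambda^r(R)$ leaves probability at least $0.9-o(1)$.

*Proof of Theorem 3(II).* Apply Lemma 14(ii) to the first $m$ eigenfunctions, and let $M=\lceil m/2\rceil$. Use the hypotheses $ah_1,\dots,ah_M$ with $a^2=\sigma^2\log M/(4n)$. Their pairwise Kullback–Leibler divergences are $na^2/\sigma^2=(\log M)/4$.

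By Fano's inequality, the error is at least $\frac12a\sqrt{m/2}$ with probability at least $1/2$ at one of them. Their $[\mathcal H]^s$ norms are at most $a\lambda_m^{-s/2}$. This is at most $R$ for $m=\lfloor c_0(n/\log n)^{1/(s\beta)}\rfloor$ with $c_0$ small. Substituting this $m$ gives the claim.

*Proof of Theorem 3(III).* Let $\Theta(t)=\sup_x\sum_{\lambda_i\ge1/t}e_i(x)^2$. If $\Theta(t)\lesssim t^\gamma$ with $\gamma<1$, summing over dyadic blocks gives $N(t)\lesssim t^\gamma$. So $\Theta(\tau_j)\ge\tau_j^{\alpha_0-o(1)}$ along some sequence $\tau_j\to\infty$.

Choose $h_j$ in the span of $\{e_i:\lambda_i\ge1/\tau_j\}$ with $\|h_j\|_2=1$ and $\|h_j\|^2=\Theta(\tau_j)$. Put $g_j=R\tau_j^{-s/2}h_j$ and $n_j=\lfloor\tau_j^s/\log\tau_j\rfloor$. The divergence $n_j\|g_j\|_2^2/(2\sigma^2)$ tends to zero, and the stated norm bounds follow. ∎

*Proof of Proposition 9.* The expected squared $[\mathcal H]^s$ norm of $f^*$ is finite for $\alpha<s<2r$. This gives Assumption 3(a).

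Splitting into dyadic blocks and using Lemma 14(i),
$$\mathrm EB(t)\lesssim\sum_{j\ge0}2^{-jr}e^{-t2^{-j}}\sqrt{j+1}\lesssim t^{-r}\sqrt{\log t}.$$
In the same way, $\sup_x\operatorname{Var}(f^*-f^*_t)(x)\lesssim t^{-2r}$.

For a large constant $A$, the set $\{i:1/t\le\lambda_i\le A/t\}$ has at least $c\,t^\alpha$ elements. On it, $\lambda_i^{r+\alpha/2}e^{-t\lambda_i}\gtrsim t^{-r-\alpha/2}$. Anderson's inequality and Lemma 14(ii) give $\mathrm EB(t)\gtrsim t^{-r}\sqrt{\log t}$.

By Gaussian concentration, $|B(t)-\mathrm EB(t)|\le\frac12\mathrm EB(t)$ except with probability $2t^{-c}$. The Borel–Cantelli lemma along dyadic $t$ completes the proof. ∎

## Appendix E. Proof of Theorem 11

### E.1 The network follows its kernel

Let $Y^2=\frac1n\sum_iy_i^2$, which is bounded by a constant with high probability. Let $\chi_j(x)\in[0,1]$ be the derivative of the ReLU at neuron $j$ and input $x$. An absolutely continuous function has derivative zero almost everywhere on its zero set, so the chain rule holds whatever values are chosen at kinks. For almost every $t$,
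$$\partial_tF_t(x)=-\frac1n\sum_ik_t(x,x_i)\big(F_t(x_i)-y_i\big),\qquad k_t(x,x')=\frac{1+x\cdot x'}{2m}\sum_j\chi_j(x)\chi_j(x').$$

The kernel $k_t$ is positive semidefinite and $F_0=0$. So the root mean square residual is at most $Y$, and each $(w_j,b_j)$ moves at speed at most $Y/\sqrt m$. Hence $\chi_j(x)$ keeps its initial value unless $|w_j(0)\cdot x|\le2tY/\sqrt m$.

Slabs and intersections of two half-spaces form VC classes. With high probability, therefore, for all $t$,
$$\sup_{x,x'}|k_t(x,x')-k(x,x')|\le\gamma_t:=C\big(tY+\sqrt{\log n}\big)/\sqrt m.$$

The difference $Z_t=F_t-\hat f_t$ solves $\partial_tZ_t=-T_XZ_t+\zeta_t$ with $\|\zeta_t\|\le\gamma_tY$. Its root mean square on the sample is at most $t\gamma_tY$. Integrating once more gives $\|Z_t\|\le(t^2+t)\gamma_tY$.

For $t\le\bar t$ and $m\ge n^{6\theta+3}$, this is at most $1/n$ when $n$ is large. All thresholds in Appendix C are at least $n^{-1/2-o(1)}$. The slack in those proofs absorbs an error of $1/n$, which proves (I).

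### E.2 The kernel on the sphere

**Eigenvalues.** On harmonics of degree $\ell$, the kernel $(\pi-\arccos(x\cdot x'))/(2\pi)$ has eigenvalue $\kappa_\ell$, where (Bach, 2017, Appendix D)
$$\kappa_0=\tfrac14,\qquad\kappa_\ell=0\ \ (\ell\ge2\text{ even}),\qquad\kappa_\ell=c_d\,\frac{\Gamma(\ell/2)^2}{\Gamma((\ell+d+1)/2)^2}\ \ (\ell\text{ odd}).$$
By the three-term recurrence for Gegenbauer polynomials, $k$ has eigenvalues $\mu_0=\kappa_0+\kappa_1$ and
$$\mu_\ell=\kappa_\ell+\frac{\ell\,\kappa_{\ell-1}+(\ell+d-1)\kappa_{\ell+1}}{2\ell+d-1}\qquad(\ell\ge1).$$

On each parity class, Stirling's expansion shows that $\mu_\ell=a(\ell)$ for a smooth function $a$ on $[0,\infty)$ with
$$a(y)\asymp(1+y)^{-d-1},\qquad|a^{(j)}(y)|\lesssim(1+y)^{-d-1-j}.$$
By the addition theorem, $k$ is homogeneous with index $\alpha=d/(d+1)$.

**Multipliers.** The Cesàro means of order $d$ are uniformly bounded on $C(\mathbb S^d)$ (Dai and Xu, 2013, Chapter 2). By summation by parts, a multiplier sequence $m_\ell\to0$ therefore has operator norm at most $C\sum_\ell(\ell+1)^d|\nabla^{d+1}m_\ell|$, where $\nabla$ is the forward difference. The two parity projections have norm one, so we may treat the parity classes separately.

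Apply this bound to $1-e^{-ta}$ and to $(ta)^pe^{-ta}$, for integers $p\ge1$. The $(d+1)$-th derivatives of these functions are $O\big((1+y)^{-d-1}\min\{ta,(ta)^{-1}\}\big)$. Hence
$$\|e^{-tT}f\|\lesssim\|f\|,\qquad\|T^pe^{-tT}f\|\lesssim t^{-p}\|f\|.\tag{12}$$
The case $p=1$, together with $|p_u|\le1$, shows that $k$ is stable.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The multipliers $a(y)^{-p}\chi(y/L)$ and $a(y)(1-\chi(2y/L))$ give, for polynomials $P$ of degree at most $L$ and continuous $g$,
$$\|T^{-p}P\|\lesssim L^{p(d+1)}\|P\|,\qquad E_L(Tg)\lesssim L^{-d-1}\|g\|.\tag{13}$$

**Hölder classes.** Put $r=\rho/(d+1)$. Any $f\in C^\rho(R)$ is a sum of polynomials $P_j$ of degree at most $2^j$ with $\|P_j\|\lesssim R2^{-j\rho}$. By (12) and (13), with $p>r$,
$$B_f(t)\lesssim R\sum_j2^{-j\rho}\min\big\{1,(2^{j(d+1)}/t)^p\big\}\lesssim R(1+t)^{-r}.$$

Conversely, let $P$ be a best approximation to $f$ of degree $L$. Apply (13) to $g=\varphi_t(T)(f-P)$, whose norm is at most $CtE_L(f)$ by (12). This gives $E_L(f_t)\le C'tL^{-d-1}E_L(f)$. Since $E_L(f)\le B_f(t)+E_L(f_t)$, we obtain
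$$B_f(t)\ge\tfrac12E_L(f)\qquad\text{whenever }L\ge C''(1+t)^{1/(d+1)}.$$

So $C^\rho$ and $\Lambda^r$ coincide up to constant changes of radius. The functions with $E_\ell(f)\ge R'(1+\ell)^{-\rho}$ lie in $\mathcal S^r(cR',CR)$. Finally, $r/(2r+\alpha)=\rho/(2\rho+d)$ and $1/(2r+\alpha)\le\theta<1/\alpha$. Part (II) now follows from part (I), Corollaries 2 and 8, and Theorem 3(I). ∎
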